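\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\hH}{\mathfrak H}
\newcommand{\p}{\mathfrak p}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

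\title{The Ranks of Factor Systems over Irrational Rotation Algebras\\ and the Jiang--Su Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the Schwieger--Wagner classification of free actions when the fixed point algebra is the Jiang--Su algebra or a rotation algebra $A_\theta$ with $\theta$ irrational and non-quadratic. Every factor system has a unitary normal form, and for a compact connected Lie group the sizes that occur are exactly the positive integer-valued characters of the representation ring. As an application we determine, for every irrational $\theta$, the compact Lie groups all of whose free actions over $A_\theta$ are cleft.
\end{abstract}

\section{Introduction}

Rieffel's saturated actions \cite{Ri91} and Ellwood's principal actions \cite{El} are two equivalent ways \cite{DY} of saying that a compact (quantum) group acts freely on a unital $\mathrm C^*$-algebra. One thinks of such an action as a principal bundle over the fixed point algebra $B$, and of its multiplicity modules $\Gamma(V)$ as the associated vector bundles. For $B=\C$ these actions were described by Wassermann \cite{Wa} and by Bichon, De Rijdt and Vaes \cite{BRV}. For general $B$, building on Neshveyev's duality \cite{Ne}, Schwieger and Wagner proved that free actions are classified by factor systems \cite[Theorem 5.6]{SW}. They deduced that free actions of finite quantum groups over the irrational rotation algebra $A_\theta$ are cleft when $\theta$ is not quadratic \cite[Theorem 6.4]{SW}. Here cleft means that $\Gamma(V)\cong B^{\dim V}$ for all $V$.

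That classification does not say which factor systems exist over a given $B$, or even how large they can be. Existence results are available for Kirchberg algebras \cite{Ki1}, for certain fusion categories on noncommutative tori \cite{EJ}, and for compact Lie groups and several quantum groups on the Jiang--Su algebra $\cZ$ \cite{Ki2}. In the fusion case the size of the modules is forced by the fusion rules. The examples of \cite{Ki2} come from actions of dual quantum groups and are therefore cleft. For quadratic $\theta$, Kodaka's computation of the Picard group \cite{Ko} gives non-cleft circle bundles over $A_\theta$. We know of no earlier non-cleft free action of a compact group over $\cZ$, or over $A_\theta$ with $\theta$ non-quadratic.

In this article we determine the possible sizes. If $B$ has a unique trace, then the trace $r(V)$ of $\Gamma(V)$ defines a ring homomorphism $r\colon R(G)\to\R$ which is positive on representations. We call it the rank. Our main result (Theorem~\ref{thm:main}) concerns $B=\cZ$ and $B=A_\theta$ with $\theta$ non-quadratic, and a compact connected Lie group $G$. It classifies the free actions by unitary factor systems with unital $^*$-homomorphisms $B\to M_{r(V)}(B)$, and it shows that \emph{every} positive homomorphism $r\colon R(G)\to\Z$ occurs. For instance, for each $n\ge2$ there is a principal $\SU(2)$-bundle over $A_\theta$ whose vector bundle associated with $\C^2$ is free of rank $n$. The normal form follows quickly from \cite{SW}; the substance is the existence statement.

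Section~\ref{sec:rank} introduces the rank. In Section~\ref{sec:rigid} we construct a simple $G$-algebra which is $KK^G$-equivalent to $\C$ and whose traces single out a given $r$. In Section~\ref{sec:constr} we use it to reduce the existence of free actions to a problem in equivariant $KK$-theory (Theorem~\ref{thm:exist}). Section~\ref{sec:class} solves that problem for connected groups. For quadratic $\theta$ it also gives all ranks when $\pi_1(G)$ is torsion-free. In Section~\ref{sec:torus} we show that all free actions of a compact Lie group $G$ over $A_\theta$ are cleft if and only if $G$ is finite, for quadratic $\theta$, or its identity component is central, for non-quadratic $\theta$ (Theorem~\ref{thm:cleft}). The appendix shows that connectedness cannot be dropped from the main theorem. We do not determine the ranks for infinite quantum groups, nor in the remaining quadratic cases.

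Several of our tools are borrowed. The use of Toeplitz--Pimsner algebras \cite{Pi} as simple models goes back to Kumjian \cite{Ku}. It was made equivariant in \cite{Me,Ki1}, and Suzuki \cite{Su} used Pimsner algebras to obtain stably finite examples. Our treatment of their traces follows Laca and Neshveyev \cite{LN}. We also use equivariant versions of the dimension drop algebras of Jiang and Su \cite{JS} and of Cuntz's shift on an infinite tensor product \cite{Cu}, and models for localizations of $R(G)$ (cf.\ \cite{IO}).

\section{Preliminaries and notations}

\subsection*{Factor systems}

Let $\cG$ be a compact quantum group and $B$ a unital $\mathrm C^*$-algebra. A factor system \cite[Definition 5.1]{SW} consists of finite-dimensional Hilbert spaces $\hH_\pi$, $^*$-homomorphisms $\gamma_\pi\colon B\to\cL(\hH_\pi)\otimes B$ and elements $\omega(\pi,\rho)\in\cL(\hH_\pi\otimes\hH_\rho,\hH_{\pi\otimes\rho})\otimes B$. These are normalized at the trivial representation, additive in $\pi$ and $\rho$, and satisfy
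\begin{gather}
\omega(\pi,\rho)\omega(\pi,\rho)^*=\gamma_{\pi\otimes\rho}(1),\qquad \omega(\pi,\rho)^*\omega(\pi,\rho)=\gamma_\rho(\gamma_\pi(1)),\label{eq:fs}\\
\gamma_{\pi\otimes\rho}(b)\omega(\pi,\rho)=\omega(\pi,\rho)\gamma_\rho(\gamma_\pi(b)),\qquad
\omega(\pi,\rho\otimes\sigma)\omega(\rho,\sigma)=\omega(\pi\otimes\rho,\sigma)\gamma_\sigma(\omega(\pi,\rho)).\nonumber
\end{gather}
Any family of partial isometries $v(\pi)$ with $v(\pi)v(\pi)^*=\gamma_\pi(1)$ transforms it into a \emph{conjugate} factor system, with $\gamma'_\pi=v(\pi)^*\gamma_\pi(\cdot)v(\pi)$. By \cite[Theorem 5.6]{SW}, conjugacy classes correspond bijectively to equivalence classes of free actions with fixed point algebra $B$, briefly free actions \emph{over} $B$. Under this bijection $\Gamma(V_\pi)\cong\gamma_\pi(1)(\hH_\pi\otimes B)$.

A \emph{positive character} is a unital ring homomorphism $r\colon R(\cG)\to\R$ with $r(V)>0$ for all non-zero representations $V$.

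\subsection*{Equivariant $K$-theory}

The letter $G$ denotes a compact Lie group. A $G$-algebra is a separable, possibly non-unital $\mathrm C^*$-algebra with a continuous action of $G$. We have the $R(G)$-modules $K_*^G(A)=K_*(A\rtimes G)$. We write $p_0\in\mathrm C^*(G)$ for the projection of the trivial representation, $\K_G$ for the compact operators on $\hH_G=L^2(G)\otimes\ell^2$, and $\simeq$ for $KK^G$-equivalence. Let $\langle\C\rangle$ be the localizing subcategory of the triangulated category $KK^G$ generated by $\C$. We use the following facts \cite{MN,De}.
\begin{itemize}
\item[(K1)] Every $G$-algebra receives a morphism from an object of $\langle\C\rangle$ that is bijective on $K^G_*$. Objects of $\langle\C\rangle$ have nuclear representatives, and their crossed products satisfy the UCT. A morphism in $\langle\C\rangle$ that is bijective on $K^G_*$ is invertible.
\item[(K2)] Extensions with nuclear quotient give exact triangles, and sequential inductive limits of nuclear $G$-algebras are homotopy colimits.
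\item[(K3)] If $e\in KK^G(X,X)$ is idempotent on $K^G_*(X)$, then some morphism $N\to X$ identifies $K^G_*(N)$ with the image of $e_*$. Namely, take the fibre of $X\to\operatorname{hocolim}(X,1-e)$.
\end{itemize}
For $f\in R(G)$ and a prime ideal $\p\subset R(G)$ we denote by $X/f$ the cone of $f\cdot\id_X$, and by $\C[1/f]$ and $\C_\p$ the localizations of $\C$, defined as homotopy colimits. The next argument is familiar from stable homotopy theory \cite{St}.

\begin{Lemma}\label{lem:koszul}
Let $\Lambda$ be $\C$ or $\C_\p$, and suppose that $R=K_0^G(\Lambda)$ is a domain. Let $f_1,\dots,f_k\in R(G)$ be a regular sequence in $R$, and put $X=\Lambda\otimes\bigotimes_j\C/f_j$. Then $K_0^G(X)=R/(f_1,\dots,f_k)$, $K_1^G(X)=0$ and $f_j\cdot\id_X=0$. If $\Lambda=\C$ and $f_j\cdot\id_{X'}=0$ for all $j$, then every morphism $\C\to X'$ extends to $X$.
\end{Lemma}
\begin{proof}
The $K$-groups and the extension property follow by induction on $k$ from the long exact sequences. The endomorphism $f_j$ of $\Lambda/f_j$ vanishes on $\Lambda$. It therefore comes from $KK^G(\Sigma\Lambda,\Lambda/f_j)=K_1^G(\Lambda/f_j)$, which is zero. Finally, $\Lambda/f_j$ is a tensor factor of $X$.
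\end{proof}

\subsection*{Traces}

A \emph{trace over} a $G$-algebra $A$ is a densely finite lower semicontinuous trace $\tau$ on $A\rtimes G$. It induces $\tau_*\colon K_0^G(A)\to\R$. Hilbert modules and correspondences over $G$-algebras are equivariant and countably generated, and left actions are non-degenerate.

Let $F$ be a correspondence from $D$ to $A$, that is, a Hilbert $A$-module with a left action of $D$. We call $F$ faithful if this action is injective. A trace $\tau$ over $A$ induces a trace on $\cL(F\rtimes G)$ \cite{LN}. We write $F^*\tau$ for its restriction to $D\rtimes G$, which need not be densely finite. This operation is additive in $F$ and $\tau$, compatible with interior tensor products, and continuous along increasing unions of subcorrespondences. Regarding a Hilbert $A$-module $x$ as a correspondence from $\C$, we put $\dim_\tau x=(x^*\tau)(p_0)$.

For a representation $V$ put $V\tau=(V\otimes A)^*\tau$. Given a positive character $r$, we call $\tau$ an \emph{$r$-trace} if $V\tau=r(V)\tau$ for all $V$. In this case $\tau_*(sz)=r(s)\tau_*(z)$ for $s\in R(G)$. Tensoring with $V$ commutes with every correspondence, so densely finite pull-backs of $r$-traces are $r$-traces. Over $\C$ there is exactly one $r$-trace with $\tau(p_0)=1$.

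If $A$ is unital, traces over $C\otimes A$ can be restricted to $C$. The subalgebra $C\rtimes G$ is non-degenerate, so a lower semicontinuous trace is densely finite, or zero, exactly when its restriction is. In particular, for traces over $C\otimes A$,
\begin{equation}\label{eq:dom}
\sigma\le\tau\quad\text{and}\quad\sigma|_C=\tau|_C\qquad\Longrightarrow\qquad\sigma=\tau .
\end{equation}

\subsection*{The Jiang--Su algebra}

The algebra $\cZ\cong\cZ\otimes\cZ$ is unital, simple, nuclear, monotracial and $KK$-equivalent to $\C$ \cite{JS}. It always carries the trivial action. Let $B$ be simple, separable, nuclear and $\cZ$-stable, with a unique non-zero trace up to scalars.
\begin{itemize}
\item[(Z1)] Every class in $K_0(B)$ of strictly positive trace is the class of a projection in $B\otimes\K$ \cite[Corollary A.8]{EGLN}.
\item[(Z2)] If $B$ is unital and $c>0$, there is, up to isomorphism, exactly one countably but not finitely generated Hilbert $B$-module of tracial dimension $c$ \cite{Ro,CEI,ERS}. We call it \emph{soft}.
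\item[(Z3)] If $B$ is unital and satisfies the UCT, it is determined among such algebras by $K_0(B)$, $[1]$, the trace on $K_0(B)$, and $K_1(B)$. This is the classification theorem; see \cite{CGSTW} and the references there. It applies to $\cZ$ and to $A_\theta$.
\end{itemize}

Let $y_c$ be the soft $\cZ$-module of dimension $c$. We regard $\cZ_c=y_c\otimes\cZ$ as a correspondence from $\cZ$ to $\cZ\otimes\cZ\cong\cZ$, with left action on the second factor. For a correspondence $F$ from $D$ to $A$ we put $cF=F\otimes\cZ_c$. This is a correspondence from $D\otimes\cZ$ to $A\otimes\cZ$, and $(cF)^*\tau=c\,F^*\tau$. Tensoring with $\cZ$ changes neither ideals, nor traces, nor $KK^G$-classes. We therefore suppress the tensor factors $\cZ$ that arise in this way.

\section{The rank of a factor system}\label{sec:rank}

If $B$ has a unique tracial state $\tau$, the \emph{rank} of a factor system, and of the corresponding free action, is the function
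\[
r(\pi)=(\Tr\otimes\tau)(\gamma_\pi(1))=\tau_*[\Gamma(V_\pi)].
\]
We call a factor system \emph{unitary} if all $\gamma_\pi$ are unital. In that case all $\omega(\pi,\rho)$ are unitary by \eqref{eq:fs}, and $\dim\hH_\pi=r(\pi)$. Any conjugacy between unitary factor systems is implemented by unitaries.

For $B=\cZ$ or $B=A_\theta$ with $\theta$ irrational, the trace identifies $K_0(B)$ with $\Z$ or $\Z+\theta\Z$. Projections over $B$ with the same trace are equivalent \cite{JS,Ri83}. Put
\[
\cO_B=\{t\in\R: tK_0(B)\subseteq K_0(B)\}.
\]
This ring is $\Z$, except for quadratic $\theta$, where it is an order in $\Q(\theta)$.

\begin{Lemma}\label{lem:rank}
Let $B$ be $\cZ$ or $A_\theta$, and consider a free action of a compact quantum group over $B$. Its rank $r$ is a positive character with values in $\cO_B$. The action is cleft if and only if $r=\dim$. If $\cO_B=\Z$, it admits a unitary factor system.
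\end{Lemma}
\begin{proof}
Uniqueness of the trace gives $(\Tr\otimes\tau)\circ\gamma_\pi=r(\pi)\tau$. Hence $K_0(\gamma_\pi)$ is multiplication by $r(\pi)$, and $r(\pi)\in\cO_B$. Taking traces in \eqref{eq:fs} shows that $r$ is multiplicative. It is positive since $r(\pi)r(\bar\pi)\ge1$. By \cite[Lemma 4.10]{SW} the action is cleft exactly when $\gamma_\pi(1)$ is equivalent to $1_{V_\pi}\otimes1$ for all $\pi$, that is, when $r=\dim$. If all $r(\pi)$ are integers, we conjugate by partial isometries between $\gamma_\pi(1)$ and the unit of $M_{r(\pi)}(B)$.
\end{proof}

\begin{Lemma}\label{lem:change}
Let $\varphi\colon G'\to G$ be a continuous homomorphism. If $G'$ has a free action of rank $r$ over $B$, then $G$ has a free action of rank $r\circ\varphi^*$ over $B$.
\end{Lemma}
\begin{proof}
The data $\hH_{\pi\circ\varphi}$, $\gamma_{\pi\circ\varphi}$, $\omega(\pi\circ\varphi,\rho\circ\varphi)$ form a factor system for $G$.
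\end{proof}

\section{Rigid $\mathrm C^*$-dynamical systems}\label{sec:rigid}

For a faithful correspondence $F$ over $D$, let $\cT(F)$ be the Toeplitz--Pimsner algebra of $\bigoplus_{n\ge1}2^{-n}F$. It is generated by its coefficient algebra and by creation operators $S_\zeta$. The inclusion of $D$ is a $KK^G$-equivalence, and $\cT(F)$ is nuclear if $D$ is \cite{Pi,Me}. Moreover $C\otimes\cT(F)=\cT(C\otimes F)$, and $\cT(F)\rtimes G=\cT(F\rtimes G)$ \cite{HN}.

\begin{Lemma}\label{lem:toeplitz}
\begin{enumerate}
\item If $0$ and $D$ are the only ideals $J$ with $\langle F,JF\rangle\subseteq J$, then $\cT(F)$ is simple.
\item The restriction $\tau_0$ to $D$ of a trace over $\cT(F)$ satisfies $F^*\tau_0\le\tau_0$.
\item A trace $\tau_0$ over $D$ with $F^*\tau_0=\tau_0$ has exactly one extension to a trace over $\cT(F)$. The extension is an $r$-trace if $\tau_0$ is.
\end{enumerate}
\end{Lemma}
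\begin{proof}
Put $F_n=2^{-n}F$ and $X=\bigoplus_nF_n$. No non-zero element acts compactly on $X$, so the first statement follows from Kitamura's criterion \cite[Theorem 1.6]{Ki1}. For the other two we replace $D$ and $F$ by their crossed products.

Let $\tau$ be a trace on $\cT(F)$ and $(\zeta_i)$ a frame of $X$. Since $\sum_iS_{\zeta_i}S_{\zeta_i}^*\le1$, we have $F^*\tau_0(a)=\sum_i\tau(S_{\zeta_i}^*aS_{\zeta_i})\le\tau_0(a)$ for $a\ge0$.

Now suppose $F^*\tau_0=\tau_0$. Then the embeddings $\cL(X^{\otimes m})\to\cL(X^{\otimes(m+1)})$ preserve the induced traces. Restricting operators to $X^{\otimes m}$ for large $m$ therefore defines a trace on the gauge-invariant subalgebra. Its composition with the canonical expectation is a trace, because the induced traces satisfy $\Tr(b^*b)=\Tr(bb^*)$ for $b\in\cL(X^{\otimes m},X^{\otimes m'})$.

Let $\tau$ be any extension. For a word $w=n_1\cdots n_m$ put $F_w=F_{n_1}\otimes\dots\otimes F_{n_m}$. Let $q_w$ be the range projection of $\{S_\zeta:\zeta\in F_w\}$ in the von Neumann algebra of $\tau$. It commutes with $D$, and $\tau(aq_w)=2^{-n_1-\dots-n_m}\tau(a)$ for $a\in D_+$. Hence the $q_w$ with $|w|=m$ sum to $1$.

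Let $\zeta\in F_w$ and $\eta\in F_{w'}$, and let $a\ge0$ lie in the Pedersen ideal of $D$. If $|w|=|w'|$, then $\tau(aS_\zeta S_\eta^*a)=\tau_0(\langle a\eta,a\zeta\rangle)$. Suppose $|w|\ne|w'|$. If $q_vS_\zeta S_\eta^*q_v\neq0$ for a long word $v$, then $v=wu=w'u'$, where one of $u,u'$ is a prefix of the other. At most one word of each length has this property. Thus
\[
|\tau(aS_\zeta S_\eta^*a)|\le2^{-m}\|\zeta\|\,\|\eta\|\,\tau_0(a^2)
\]
for all large $m$, and the left side vanishes. So $\tau$ is determined by $\tau_0$. If $\tau_0$ is an $r$-trace, then $V\tau$ and $r(V)\tau$ extend the same trace and hence agree.
\end{proof}

For the rest of this section and the next we fix a positive character $r$ of $R(G)$.

\begin{Definition}
A unital, simple, nuclear $G$-algebra $A$ is \emph{rigid} if, for every $G$-algebra $C$, restriction is a bijection from the $r$-traces over $C\otimes A$ to the $r$-traces over $C$. A Hilbert module $x$ over a rigid algebra $A$ \emph{has dimension $d$} if $(C\otimes x)^*\tau=d\cdot\tau|_C$ for all $C$ and all $r$-traces $\tau$ over $C\otimes A$.
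\end{Definition}

The algebras $\C$ and $\cZ$ are rigid, and so are countable tensor products of rigid algebras. The module $V\otimes A$ has dimension $r(V)$. By additivity, a finitely generated projective module $x$ with class $s[1]\in K_0^G(A)$ has dimension $r(s)$. If $r(s)>0$, then $\cL(x)$ is rigid as well, since it is Morita equivalent to $A$ via $x$.

\begin{Lemma}\label{lem:shift}
If $A$ is rigid and $F$ is a correspondence over $A$ of dimension $1$, then $\cT(F)$ is rigid.
\end{Lemma}
\begin{proof}
For an $r$-trace $\tau$ over $C\otimes A$, the $r$-traces $(C\otimes F)^*\tau$ and $\tau$ agree on $C$. Hence they are equal. Now apply Lemma~\ref{lem:toeplitz}.
\end{proof}

In particular, let $x$ be any Hilbert $A$-module of dimension $1$. Then $x\otimes A^{\otimes\infty}$ is a correspondence from $A^{\otimes\infty}$ to $A\otimes A^{\otimes\infty}\cong A^{\otimes\infty}$. We denote the resulting rigid algebra by $\cT(A,x)$. By Lemma~\ref{lem:toeplitz}, \emph{every} trace $\tau$ over $\cT(A,x)$ satisfies
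\begin{equation}\label{eq:pin}
\dim_\tau x\le\tau(p_0).
\end{equation}

\begin{Proposition}\label{prop:P}
There is a rigid $G$-algebra $P\cong P^{\otimes\infty}\cong P\otimes\cZ$ with the following properties. The unit map $\C\to P$ is a $KK^G$-equivalence. For every rigid $A$, the algebra $(A\otimes P)\rtimes G$ is simple and has a unique non-zero trace up to scalars, which is an $r$-trace.
\end{Proposition}
\begin{proof}
1.~Fix $V\in\hat G$ and put $W=V\oplus\C$. Consider
\[
I=\{f\in C([0,1],\cL(V\otimes W)): f(0)\in\cL(V)\otimes1,\ f(1)\in1\otimes\cL(W)\}.
\]
This algebra lies in $\langle\C\rangle$. Its groups $K_0^G$ and $K_1^G$ are the kernel and cokernel of the map $R(G)^2\to R(G)$, $(a,b)\mapsto aW-bV$. As $W-V=1$, the cokernel is zero and the kernel is free on $(V,W)=[1]$. So $\C\to I$ is a $KK^G$-equivalence.

Fix a rational $\varepsilon\in(0,1)$. Choose a probability measure $\mu=\sum_n\mu_n\delta_{t_n}$ on $[0,1]$ with all $\mu_n>0$, with $(t_n)$ dense, and with $\mu((0,1))=\varepsilon$. We regard $\ev_t$ as a correspondence from $I$ to $\C$ on the space $V\otimes W$, and put
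\[
E=\bigoplus_n\frac{\mu_n}{r(V\otimes W)}\ev_{t_n},\qquad F=E\otimes I,\qquad A_{V,\varepsilon}=\cT(F).
\]
Since $E$ is faithful, $\langle F,JF\rangle$ generates the whole algebra for every ideal $J\ne0$. So $A_{V,\varepsilon}$ is simple.

For an $r$-trace $\sigma$ over $C$, the $r$-trace $(C\otimes E)^*\sigma$ over $C\otimes I$ extends $\sigma$. Also $(C\otimes F)^*\tau=(C\otimes E)^*(\tau|_C)$. By \eqref{eq:dom}, an $r$-trace $\tau$ satisfies $(C\otimes F)^*\tau\le\tau$ exactly when $\tau=(C\otimes E)^*(\tau|_C)$, and then equality holds. Lemma~\ref{lem:toeplitz} now shows that $A_{V,\varepsilon}$ is rigid.

2.~Let $J_0$ and $J_1$ be the ideals of functions in $I$ vanishing at $1$ and at $0$, respectively. Then $\cL(V)$ is a tensor factor of $J_0$, and $\cL(W)$ is a tensor factor of $J_1$. Hence $J_0\cong V\otimes y$ and $J_1\cong W\otimes z$ for some Hilbert $I$-modules $y$ and $z$. We induce these modules to $A_{V,\varepsilon}$. By step~1, $J_0$ and $J_1$ then have dimensions $\mu([0,1))$ and $\mu((0,1])$, whose sum is $1+\varepsilon$. Thus
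\[
x_{V,\varepsilon}=\frac{r(V)}{1+\varepsilon}\,y\ \oplus\ \frac{r(W)}{1+\varepsilon}\,z
\]
has dimension $1$.

Let $r'$ be another positive character, and let $\tau$ be an $r'$-trace over $\cT(A_{V,\varepsilon},x_{V,\varepsilon})$ with $\tau(p_0)=1$. Since $J_0+J_1=I$, we have $r'(V)\dim_\tau y+r'(W)\dim_\tau z\ge1$. Together with \eqref{eq:pin} this gives
\begin{equation}\label{eq:lower}
\min\Bigl\{\frac{r(V)}{r'(V)},\frac{r(V)+1}{r'(V)+1}\Bigr\}\le1+\varepsilon .
\end{equation}

3.~Choose $c_V>0$ with $\sum_{V\in\hat G}c_Vr(V)=1$. The algebra $A_0=\cT(\bigoplus_Vc_VV)$ is rigid by Lemma~\ref{lem:shift}. Put
\[
P=\Bigl(\cZ\otimes A_0\otimes\bigotimes_{V,\varepsilon}\cT(A_{V,\varepsilon},x_{V,\varepsilon})\Bigr)^{\otimes\infty}.
\]
Then $P$ is rigid, and its unit map is a $KK^G$-equivalence by (K2).

Write $A\otimes P=A'\otimes A_0$ with $A'$ simple. Let $J$ be a proper ideal of $A'\rtimes G$ that is invariant under all correspondences $V\otimes A'$. Choose a non-zero covariant representation $(\pi,u)$ that annihilates $J$. Then every $(1\otimes\pi,V\otimes u)$ annihilates $J$. By Fell absorption, so does the regular representation induced from $\pi$. This representation is faithful, so $J=0$. By Lemma~\ref{lem:toeplitz}, $(A\otimes P)\rtimes G$ is simple.

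4.~As $p_0$ is full, the traces over $A\otimes P$ with $\tau(p_0)=1$ form a compact convex set. Let $\tau$ be an extreme point. Each finite part of the tensor product is followed by a further copy of $A_0$. So Lemma~\ref{lem:toeplitz} gives $\sum_Vc_VV\tau\le\tau$ on each finite part, and hence everywhere. By extremality, $V\tau=r'(V)\tau$ for a positive character $r'$, and $\sum_Vc_Vr'(V)\le1$. Letting $\varepsilon\to0$ in \eqref{eq:lower} gives $r'(V)\ge r(V)$ for all $V\in\hat G$. Therefore $r'=r$. By rigidity there is exactly one normalized $r$-trace, which completes the proof.
\end{proof}

\section{Construction of free actions}\label{sec:constr}

Put $\p=\ker r$, and let $\kappa\subseteq\R$ be the fraction field of $r(R(G))$. For $s\in R(G)$ with $r(s)>0$, Proposition~\ref{prop:P} and (Z1) give a finitely generated projective $P$-module $e_s$ of class $s$. The algebra $P_s=\cL(e_s)$ is rigid. Under $P_s\simeq P\simeq\C$ its unit map becomes $s$.

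We say that a unital $G$-algebra $Q$ is \emph{carried} by a rigid algebra $H$ if there is a correspondence of dimension $1$ from $Q$ to $H$. This relation passes to finite tensor products. It implies that every $r$-trace over any $C$ extends to $C\otimes Q$: extend it to $C\otimes H$ and pull back.

\begin{Lemma}\label{lem:Qf}
For $f\in\p$ there is a unital nuclear $G$-algebra $Q_f\simeq\C/f$, whose unit corresponds to the canonical map $\C\to\C/f$, which is carried by a rigid algebra $H_f\simeq\C[1/(1+f)]$.
\end{Lemma}
\begin{proof}
Put $s=1+f$, so that $r(s)=1$. Consider
\[
D=\bigotimes_{n\le0}P_s\otimes\bigotimes_{n\ge1}P,\qquad E=\bigotimes_{n\le0}P_s\otimes e_s\otimes\bigotimes_{n\ge2}P .
\]
Then $D$ is rigid and $D\simeq\C[1/s]$. The shift identifies $D$ with the compact operators on $E$. So $E$ is an invertible correspondence over $D$, of dimension $1$ and of class $s\in KK^G(D,D)=R(G)[1/s]$.

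Let $Q_f$ be the Cuntz--Pimsner algebra of $E$. By Pimsner's extension it is the cone of $1-s$ on $\C[1/s]$. This cone is $\C/f$, because $s$ is invertible on $\C/f$. The algebra $H_f=\cT(E)$ is rigid by Lemma~\ref{lem:shift}.

Put $\cZ'=\bigoplus_n\cZ_{2^{-n}}$, so that $H_f$ is the Toeplitz algebra of $E\otimes\cZ'$ over $D\otimes\cZ$. Since $D$ commutes with $\cZ$, the module $x=y_1\otimes_\cZ H_f$ is a correspondence from $D$ to $H_f$, of dimension $1$. By (Z2) we have $y_1\cong y_1\otimes_\cZ\cZ'$. The map $\zeta\otimes h\mapsto S_\zeta h$ therefore gives a $D$-linear equivariant map
\[
E\otimes_Dx\ \cong\ y_1\otimes_\cZ\bigl((E\otimes\cZ')\otimes_{D\otimes\cZ}H_f\bigr)\longrightarrow x
\]
that preserves inner products. Let $x_\infty$ be the inductive limit of the resulting sequence
\[
x\to E^{-1}\otimes_Dx\to E^{-2}\otimes_Dx\to\cdots.
\]
Then $E\otimes_Dx_\infty\cong x_\infty$. By the universal property, the left action of $D$ on $x_\infty$ extends equivariantly to $Q_f$. Pull-back along $E$, and hence along $E^{-1}$, fixes all $r$-traces over $C\otimes D$. So each $E^{-n}\otimes_Dx$ has dimension $1$, and so does $x_\infty$.
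\end{proof}

\begin{Lemma}\label{lem:L}
There is a unital nuclear $G$-algebra $L\simeq\C_\p$, with unit class $1$, which is carried by $P$.
\end{Lemma}
\begin{proof}
Let $s_1,s_2,\dots$ list each $s\in R(G)$ with $r(s)>0$ infinitely often. Then $L=\bigotimes_nP_{s_n}\simeq\C_\p$. Put $P^{(n)}=\bigotimes_{i>n}P\cong P$. Since $p_0$ is full in $P\rtimes G$, equivariant Hilbert $P$-modules correspond to Hilbert $P^G$-modules, and (Z2) applies to them.

Let $x_n$ be the soft $P^{(n)}$-module of dimension $r(s_1\cdots s_n)^{-1}$. By (Z2) there are isomorphisms $x_{n-1}\cong e_{s_n}\otimes x_n$ over $P^{(n-1)}=P\otimes P^{(n)}$. They give commuting unital equivariant actions of all $P_{s_n}$ on $x_0$. So $x_0$ is a correspondence of dimension $1$ from $L$ to $P$.
\end{proof}

From now on assume that the local ring $R(G)_\p$ is regular. Choose a regular system of parameters $f_1,\dots,f_k\in\p$ and put
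\[
Q=L\otimes Q_{f_1}\otimes\dots\otimes Q_{f_k},\qquad H_0=P\otimes H_{f_1}\otimes\dots\otimes H_{f_k}.
\]
Then $Q$ is carried by $H_0$. By Lemma~\ref{lem:koszul} we have $K_0^G(Q)=\kappa\cdot[1]$ and $K_1^G(Q)=0$, and $K_*^G(N\otimes Q)$ is a $\kappa$-vector space for every $N$.

\begin{Lemma}\label{lem:dual}
Let $N\in\langle\C\rangle$ and $\varphi\in KK^G(N,Y)$. Let $\tau$ be an $r$-trace over $Y$ such that $\rho=\tau_*\varphi_*$ takes values in $\kappa$. Then there is $g\in KK^G(N,Q)$ with $g_*=\rho$ on $K_0^G(N)$.
\end{Lemma}
\begin{proof}
There is a non-zero $r$-trace over $Q\otimes Q$, so the class $[1\otimes1]$ is non-zero. Choose a $\kappa$-linear map $\lambda\colon K_0^G(Q\otimes Q)\to\kappa$ with $\lambda[1\otimes1]=1$. Consider the natural transformation
\[
KK^G(N,Q)\to\operatorname{Hom}_\kappa\bigl(K_0^G(N\otimes Q),\kappa\bigr),\qquad g\mapsto\lambda\circ(g\otimes\id)_* .
\]
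Both sides are cohomological in $N$ and turn countable sums into products. The map is bijective for $N=\C$ and $N=\Sigma\C$, hence for all $N\in\langle\C\rangle$.

Extend $\tau$ to an $r$-trace $\tilde\tau$ over $Y\otimes Q$, and compose $\tilde\tau_*(\varphi\otimes\id)_*$ with a $\kappa$-linear retraction $\R\to\kappa$. Let $g$ correspond to this functional. Evaluating on $z\otimes[1]$ gives $g_*(z)=\rho(z)$.
\end{proof}

The next lemma replaces a Kasparov class by a separating family of $^*$-homomorphisms.

\begin{Lemma}\label{lem:asym}
Let $N$ and $Q'\ne0$ be nuclear $G$-algebras, with $Q'$ unital, and let $g\in KK^G(N,Q')$. There is a nuclear $G$-algebra $D\simeq N$ with
\[
C_0([1,\infty),Q'\otimes\K_G)\subseteq D\subseteq C_b([1,\infty),Q'\otimes\K_G)
\]
such that every evaluation map induces $g_*$ on $K^G_*$.
\end{Lemma}
\begin{proof}
By the Connes--Higson construction \cite{CH,GHT}, $g_*$ is induced by an equivariant asymptotic morphism from $N'=C_0(\R^2)\otimes N\otimes\K_G$ to $Q'\otimes\K_G$. We view it as a $^*$-homomorphism $N'\to C_b/C_0$, and first make it injective.

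Write $N'=C_0((0,1))\otimes N''$. Let $\pi$ be a faithful covariant representation of $N''$ on $\hH_G$. Let $(u_t)$ be a continuous, invariant approximate unit of $\K_G$ that is quasicentral for $\pi$. Let $(s_k)$ be dense in $(0,1]$, and choose continuous $c_k\colon[1,\infty)\to[0,1]$ that vanish on $[1,k]$ and eventually equal $s_k$. Then
\[
h\otimes a\mapsto\bigoplus_kh\bigl(c_k(t)u_t\bigr)\pi(a)
\]
defines an equivariant asymptotic morphism from the cone $C_0((0,1])\otimes N''$ to $\K_G\subseteq Q'\otimes\K_G$. It is injective, since its $k$th block converges strongly to $\ev_{s_k}\otimes\pi$. Its restriction to $N'$ is zero on $K^G_*$, because it factors through the cone. We add this restriction to the given morphism.

Now let $D\subseteq C_b$ be the preimage of the image of $N'$. It is an extension of $N'$ by a contractible nuclear ideal, so $D$ is nuclear and $D\simeq N'\simeq N$. Under this equivalence the evaluations induce the same map on $K^G_*$ as the asymptotic morphism does.
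\end{proof}

\begin{Theorem}\label{thm:exist}
Let $r$ be a positive character of a compact Lie group $G$ such that $R(G)_\p$ is regular. Let $N$ be a $G$-algebra with $\p K_*^G(N)=0$. Let $\varphi\in KK^G(N,Y)$, and let $\tau$ be an $r$-trace over $Y$. Suppose that $\rho=\tau_*\varphi_*$ takes values in $\kappa$, and that $\rho(u)=1$ for some $u\in K_0^G(N)$.

Then $G$ has a free action of rank $r$ over a unital, simple, separable, nuclear, $\cZ$-stable $\mathrm C^*$-algebra $B$ that satisfies the UCT and has a unique tracial state $\tau_B$, with
\[
\bigl(K_0(B),[1],(\tau_B)_*,K_1(B)\bigr)\cong\bigl(K_0^G(N),u,\rho,K_1^G(N)\bigr).
\]
\end{Theorem}
\begin{proof}
1.~By (K1) we may assume that $N$ is nuclear and lies in $\langle\C\rangle$. Let $x$ be a correspondence of dimension $1$ from $Q$ to $H_0$, and let $Q'$ be the image of $Q$ in $\cL(x)$. Take $g$ from Lemma~\ref{lem:dual}, compose it with $Q\to Q'$, and let $D$ be given by Lemma~\ref{lem:asym}.

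Put $H=H_0^{\otimes\infty}$. By Proposition~\ref{prop:P}, $H\rtimes G$ is simple and has a unique normalized trace $\tau_H$. Moreover $H\simeq\C[1/s]$ for $s=\prod_j(1+f_j)$, and $s$ acts as the identity on $K_*^G(N)$. So $D'=D\otimes H$ lies in $\langle\C\rangle$, and $K_*^G(D')=K_*^G(N)$.

2.~For $t\ge1$ let $F_t$ be the Hilbert module $\hH_G\otimes x\otimes H$ over $H_0\otimes H\cong H$, on which $D'$ acts through $\ev_t\otimes\id$. Since $x$ has dimension $1$, the trace $F_t^*\tau_H$ is densely finite. Its pairing with $K_0^G(D')$ is $\rho$, because the pull-back of $\tau_H$ to $Q$ pairs with $K_0^G(Q)=\kappa$ by the inclusion $\kappa\subseteq\R$.

Let $(t_n)$ be dense in $[1,\infty)$, and let $a\in D'\rtimes G$ be strictly positive. Choose $0<c_n\le2^{-n}$ with $c_nF_{t_n}^*\tau_H((a-1/n)_+)\le2^{-n}$. Then $F'=\bigoplus_nc_nF_{t_n}$ is a faithful correspondence from $D'$ to $H$. The trace $\sigma=F'^*\tau_H$ is densely finite, and $\sigma_*=(\sum_nc_n)\rho$.

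3.~Let $h\in D$ be invariant and strictly positive. The modules $\overline{(h-1/n)_+D}$ have finite dimension with respect to $\sigma|_D$. So for suitable $d_n>0$ the module $w=\bigoplus_nd_n\overline{(h-1/n)_+D}$ is full and has $\dim_\sigma w=1$. Now $F''=w\otimes H$ is a full correspondence from $H$ to $D'$. The trace $F''^*\sigma$ takes the value $1$ at the full projection $p_0$, so $F''^*\sigma=\tau_H$. Hence the faithful correspondence $F=F'\otimes_HF''$ over $D'$ satisfies $F^*\sigma=\sigma$.

4.~Let $J\ne0$ be an ideal of $D'\rtimes G$. The ideal of $H\rtimes G$ induced from $J$ through $F'$ is non-zero, and hence everything. As $F''$ is full, the ideal induced from $J$ through $F$ is $D'\rtimes G$. So $\cT(F)\rtimes G$ is simple by Lemma~\ref{lem:toeplitz}.

Let $\tau_0$ be the restriction to $D'$ of a trace over $\cT(F)$. Then $F''^*\tau_0=c\tau_H$ for some $c\in[0,\infty]$, and $c\sigma=F^*\tau_0\le\tau_0$. Thus $c$ is finite, and $\tau_0-c\sigma$ is a trace whose pull-back along $F''$ vanishes. Since $F''$ is full, $\tau_0=c\sigma$. By Lemma~\ref{lem:toeplitz}, $\cT(F)\rtimes G$ has a unique non-zero trace up to scalars.

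5.~Put $A'=\cT(F)\otimes\cZ\otimes\K_G\simeq D'$. By (Z1), $u$ is the class of an invariant projection $e\in A'$. Put $A=eA'e$. Then $A\rtimes G$ is simple, so the action on $A$ is saturated, that is, free. The algebra $B=A^G$ is a full corner of $A'\rtimes G$ and has all the stated properties. The class of $\Gamma(V)$ is $[V]u$, and its trace is $r(V)$.
\end{proof}

\begin{Remark}
For $B=\cZ$ the hypothesis on $N$ is also necessary, since for a free action on $A$ one can take $N=Y=A$. So when $R(G)_\p$ is regular, the theorem is an exact criterion for $r$ to be a rank over $\cZ$.
\end{Remark}

\section{Classification by unitary factor systems}\label{sec:class}

We now verify the hypotheses of Theorem~\ref{thm:exist} for connected groups.

\begin{Lemma}\label{lem:conn}
Let $G$ be connected and let $r$ be a positive character. Then $R(G)_\p$ is regular. If $r$ takes values in $\Z$, then $G$ has a free action of rank $r$ over $\cZ$.
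\end{Lemma}
\begin{proof}
1.~Write $G=\tilde G/\Delta$, where $\tilde G$ is the product of a simply connected group and a torus, and $\Delta$ is finite and central. Then $R(\tilde G)$ is a polynomial ring in irreducible representations $x_1,\dots,x_n$, in which the characters of the torus are inverted. It is graded by $\hat\Delta$, and we write $d_i$ for the degree of $x_i$. The ring $R(G)$ is spanned by the monomials of degree zero. None of them lies in $\p$, and inverting them gives a Laurent polynomial ring. So $R(G)_\p$ is regular.

2.~Let $r$ be integer-valued. We extend it to $R(\tilde G)$ by $r(x_i)=r(x_i^{|\Delta|})^{1/|\Delta|}$. The extension is positive, since every irreducible representation becomes a representation of $G$ after tensoring with a monomial.

For a monomial $m$ of degree $\chi$ we have $r(m)=\prod_pp^{a_p}$, where $p$ runs over a fixed finite set of primes and the $a_p\ge0$ are rational. The fractional parts $\{a_p\}$ depend only on $\chi$. Put $e_\chi=\prod_pp^{\{a_p\}}$. Then
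\[
r(x_i)\,e_\chi=n_{i,\chi}\,e_{\chi+d_i}
\]
with positive integers $n_{i,\chi}$, which equal $1$ for the inverted variables. This makes $M=\bigoplus_\chi\Z e_\chi$ a graded $R(\tilde G)$-module on which $R(G)$ acts through $r$.

3.~We realize $R(\tilde G)$ and $M$ by commuting endomorphisms. Let $C_1$ be the $\Delta$-fixed part of $\K_{\tilde G}^{\otimes n}$. This is a $G$-algebra with $K_0^G(C_1)=R(\tilde G)$ and $K_1^G(C_1)=0$. An isomorphism $x_i\otimes\hH_{\tilde G}\cong\hH_{\tilde G}$ in the $i$th factor gives an endomorphism $\alpha_i$ of $C_1$ that induces multiplication by $x_i$.

Let $C_2=\bigoplus_\chi\bigotimes_p\K$ with the trivial action, and let $\vartheta_p$ be an endomorphism of multiplicity $p$ of the $p$th factor. Define $\beta_i$ from the summand $\chi$ to the summand $\chi+d_i$ as $\bigotimes_p\vartheta_p^{v_p(n_{i,\chi})}$, where $v_p$ is the $p$-adic valuation. The $\beta_i$ commute, and $K_0(C_2)=M$. So the endomorphisms $\alpha_i$ and $\beta_i$ of $N_0=C_1\otimes C_2$ all commute.

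Define inductively
\[
N_i=\{(f,c)\in C([0,1],N_{i-1})\oplus N_{i-1}: f(0)=\alpha_i(c),\ f(1)=\beta_i(c)\},
\]
with all $\alpha_j$ and $\beta_j$ acting componentwise. The boundary map of the extension $N_i\to N_{i-1}$ is, up to sign, $x_i\otimes1-1\otimes x_i$. These operators form a regular sequence on $R(\tilde G)\otimes_\Z M$, with quotient $M$. Hence $K_*^G(N_n)$ is $M$, concentrated in degree $n$ modulo $2$. Both $\alpha_i$ and $\beta_i$ raise the total degree by $d_i$. So $\Sigma^nN_n$ is a direct sum of $G$-algebras $N^\chi$ with $K_0^G(N^\chi)=\Z e_\chi$ and $K_1^G(N^\chi)=0$.

4.~Let $C_\infty$ be the inductive limit of $N_0$ along $\prod_i\alpha_i\beta_i$. There all $\alpha_i$ and $\beta_i$ become automorphisms. Let $Y$ be the crossed product of $C_\infty$ by the action of $\Z^n$ generated by the $\alpha_i^{-1}\beta_i$. Applied to $C_\infty$, the construction of step~3 yields the mapping torus of this action. By Connes' Thom isomorphism in $KK^G$ \cite{Ka}, its $n$-fold suspension is equivalent to $Y$. We obtain $\varphi\in KK^G(\Sigma^nN_n,Y)$ which induces the localization $M\to M[1/x_1\cdots x_n]$. This map is a rational isomorphism.

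Give each irreducible representation $V$ of $\tilde G$ the weight $r(V)$, and give the minimal projections in the summand $\chi$ of $C_2$ the weight $e_\chi$. This defines an $r$-trace over $N_0$, which both $\alpha_i$ and $\beta_i$ scale by $r(x_i)$. It therefore extends to a $\Z^n$-invariant $r$-trace over $C_\infty$, and then to an $r$-trace $\tau$ over $Y$.

The algebra $Y\rtimes G$ contains projections of positive trace, so $\tau_*\ne0$. Hence $\tau_*\varphi_*$ is non-zero on some $K_0^G(N^\chi)$. After rescaling $\tau$, it maps a generator to $1$. Theorem~\ref{thm:exist} applies to $N^\chi$, and the resulting algebra $B$ is $\cZ$ by (Z3).
\end{proof}

Together with Section~\ref{sec:rank}, this yields our main theorem.

\begin{Theorem}\label{thm:main}
Let $G$ be a compact connected Lie group. Let $B$ be $\cZ$, or $A_\theta$ with $\theta$ irrational and non-quadratic. The equivalence classes of free actions of $G$ with fixed point algebra $B$ correspond bijectively to the pairs consisting of
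\begin{itemize}
\item a positive character $r\colon R(G)\to\Z$, and
\item a unitary conjugacy class of unitary factor systems with $\hH_\pi=\C^{r(\pi)}$.
\end{itemize}
Every positive character $r\colon R(G)\to\Z$ occurs in such a pair. The action is cleft if and only if $r=\dim$.
\end{Theorem}
\begin{proof}
The bijection and the last statement follow from \cite[Theorem 5.6]{SW} and Lemma~\ref{lem:rank}. Given $r$, take the free action over $\cZ$ from Lemma~\ref{lem:conn} and tensor it with the trivial action on $B$. The result is a free action of rank $r$ over $\cZ\otimes B\cong B$.
\end{proof}

The same tensor product gives a free action with $\Gamma(V)\cong B^{r(V)}$ over every unital $\cZ$-stable algebra $B$. Over the algebras of Theorem~\ref{thm:main}, the minimal dimension $n(\pi)$ of $\hH_\pi$ introduced in \cite[Remark 3.4]{SW} equals $r(\pi)$. So the theorem lists all possible functions $n$.

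\begin{Example}\label{ex:su2}
We have $R(\SU(2))=\Z[x]$ with $x=\C^2$. An integer $n=r(x)$ defines a positive character exactly when $n\ge2$. If $n=\lambda+\lambda^{-1}$, the irreducible representation of dimension $k+1$ has rank $\lambda^k+\lambda^{k-2}+\dots+\lambda^{-k}$. All these ranks occur, and only $n=2$ is cleft.
\end{Example}

\begin{Proposition}\label{prop:quad}
Let $\theta$ be a quadratic irrational, and let $G$ be connected with torsion-free fundamental group. The ranks of the free actions of $G$ over $A_\theta$ are exactly the positive characters with values in $\cO=\cO_{A_\theta}$.
\end{Proposition}
\begin{proof}
The condition is necessary by Lemma~\ref{lem:rank}. Conversely, let $r$ be such a character. By the assumption on $\pi_1(G)$, the ring $R(G)$ is a polynomial ring in variables $x_i$, some of them inverted. Write $\cO=\Z[\xi]$ with $\xi\ge2$. Extend $r$ to a positive character of $G'=G\times\SU(2)$ by sending $x=\C^2$ to $\xi$. Its kernel is generated by a regular sequence $(f_j)$, consisting of the minimal polynomial of $\xi$ in the variable $x$ and elements $x_i-q_i(x)$.

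Put $Y=\bigotimes_jQ_{f_j}$. By Lemmas~\ref{lem:koszul} and~\ref{lem:Qf} we have $K_0^{G'}(Y)=\cO$ and $K_1^{G'}(Y)=0$, and there is an $r$-trace over $Y$ whose pairing is the inclusion $\cO\subset\R$.

The lattice $\Z+\theta\Z$ is an invertible ideal of its multiplier ring $\cO$. So it is isomorphic to $e\cO^2$ for an idempotent matrix $e$, and some $\cO$-linear map $\cO^2\to\cO$ restricts on it to a positive integer multiple of its inclusion into $\R$. Lift both matrices to $R(G')$. By (K3) we obtain a morphism $N_0\to Y$ with $K_0^{G'}(N_0)=\Z+\theta\Z$ and $K_1^{G'}(N_0)=0$. After rescaling the trace, Theorem~\ref{thm:exist} applies to $N_0\oplus\Sigma N_0$. The resulting algebra is $A_\theta$ by (Z3). Finally apply Lemma~\ref{lem:change} to the projection $G'\to G$.
\end{proof}

\section{Bundles over the noncommutative 2-torus}\label{sec:torus}

To treat disconnected groups we need one more family of examples. Let $m\ge5$ be an odd prime power and $\zeta=e^{2\pi i/m}$. The field $K=\Q(\zeta+\zeta^{-1})$ has ring of integers $\cO_K=\Z[\zeta+\zeta^{-1}]$ and cyclic Galois group $\Gamma$. Let $U$ be its group of totally positive units, let $T$ be the torus dual to $U$, and put $G_m=T\rtimes\Gamma$.

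The tautological map $t\colon R(T)=\Z[U]\to\cO_K$ is a $\Gamma$-equivariant positive character. It is surjective, since $U$ contains $(1+\zeta)(1+\zeta^{-1})=2+\zeta+\zeta^{-1}$. The composition $r_m=t\circ\Res$ is a positive character of $R(G_m)$ with values in $\cO_K^\Gamma=\Z$.

Put $\p=\ker r_m$. The operator $\Ind\circ\Res$ is multiplication by $\Ind1\notin\p$, and $\Res\circ\Ind=\sum_{\gamma\in\Gamma}\gamma$. Hence
\begin{equation}\label{eq:inv}
K_0^{G_m}(A)_\p=\bigl(K_0^T(A)_\p\bigr)^\Gamma
\end{equation}
for every $G_m$-algebra $A$. In particular $R(G_m)_\p=(R(T)_\p)^\Gamma$. Since $\ker t$ is $\Gamma$-invariant, the regular ring $R(T)_\p$ is local, and $\Gamma$ acts faithfully on its residue field $K$. So it is an \'etale Galois extension of $R(G_m)_\p$. It follows that $R(G_m)_\p$ is regular.

\begin{Lemma}\label{lem:tame}
If $m$ is prime, then $G_m$ has a free action of rank $r_m$ over $\cZ$.
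\end{Lemma}
\begin{proof}
Choose a basis $u_1,\dots,u_k$ of $U$ such that $2+\zeta+\zeta^{-1}$ is a positive power of $u_1$. Then $u_1$ generates $\cO_K$. So $\ker t$ is generated by a regular sequence $(f_j)$, consisting of the minimal polynomial of $u_1$ and elements $u_j-q_j(u_1)$.

Apply Lemma~\ref{lem:Qf} to the group $T$ and the character $t$, and put $Y_0=\bigotimes_jQ_{f_j}$. The $G_m$-algebra $Y=\Ind_T^{G_m}Y_0$ has $K_0^{G_m}(Y)=K_0^T(Y_0)=\cO_K$ and $K_1^{G_m}(Y)=0$. The crossed products $Y\rtimes G_m$ and $Y_0\rtimes T$ are Morita equivalent. So a normalized $t$-trace over $Y_0$ gives an $r_m$-trace over $Y$, whose pairing is the inclusion $\cO_K\subset\R$.

Let $\gamma\in\Gamma$. By Lemma~\ref{lem:koszul}, the invariant ideal $\ker t$ annihilates the identity of $Y_0$, and hence that of $\gamma^*Y_0$. So the unit of $\gamma^*Y_0$ extends to a morphism $Y_0\to\gamma^*Y_0$. Induction turns these morphisms into endomorphisms of $Y$ that realize all Galois automorphisms of $\cO_K$. Multiplication by any element of $\cO_K$ is realized through $R(T)$.

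The element $a=-\zeta-\zeta^{-1}$ has $\Tr_{K/\Q}(a)=1$. So $z\mapsto\Tr_{K/\Q}(az)$ is an idempotent with image $\Z$, and it is induced by an endomorphism of $Y$. The claim follows from (K3), Theorem~\ref{thm:exist} and (Z3).
\end{proof}

\begin{Theorem}\label{thm:cleft}
Let $\theta$ be irrational. Every free action of a finite quantum group over $A_\theta$ is cleft. For a compact Lie group $G$ with identity component $G^\circ$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] Every free action of $G$ with fixed point algebra $A_\theta$ is cleft.
\item[$(b)$] Either $\theta$ is quadratic and $G$ is finite, or $\theta$ is non-quadratic and $G^\circ$ is central in $G$.
\end{enumerate}
\end{Theorem}
\begin{proof}
1.~For a finite quantum group, $\dim$ is the only positive character \cite[Lemma 6.3]{SW}. So the first statement follows from Lemma~\ref{lem:rank}.

Now let $G^\circ$ be central and let $r$ be an integer-valued positive character. Let $V$ be irreducible of dimension $d$. Then $V^{\otimes d}\otimes(\det V)^{-1}$ factors through the finite group $G/G^\circ$, so $r(V)^d=d^d\,r(\det V)$. Since $r(\det V)$ is a positive unit of $\Z$, we get $r(V)=d$. This proves that $(b)$ implies $(a)$.

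2.~Suppose that $(b)$ fails. In each case below we find a homomorphism $G'\to G$ and a free action of $G'$ over $A_\theta$, and apply Lemma~\ref{lem:change}. For a faithful representation $V$ of $G$, the resulting rank has the form $r(V)=\sum_\nu t(\nu)$. Here $\nu$ runs through the weights of $V$ for a torus of $G'$, and $t$ is a homomorphism from the weight lattice to $\R_{>0}$ with $t(\nu)\ne1$ for some $\nu$. Then $r(V)+r(\bar V)>2\dim V$, so the action is not cleft.

If $\theta$ is quadratic and $G$ is infinite, let $G'$ be a circle in $G$. Apply Proposition~\ref{prop:quad} with a positive unit of $\cO_{A_\theta}$ other than $1$.

If $\theta$ is non-quadratic and $G^\circ$ is not Abelian, there is a non-trivial homomorphism $\SU(2)\to G$. Use Example~\ref{ex:su2} with $n=3$.

3.~In the remaining case $G^\circ$ is a torus, and some $g\in G$ acts non-trivially on it. Every component of $G$ contains an element of finite order, so we may assume that $g$ has finite order $n$. Choose a prime $m\equiv1\pmod{2n}$. The group $\Gamma$ is cyclic of order $(m-1)/2$, so it maps onto $\langle g\rangle$. In this way it acts non-trivially on the character lattice of $G^\circ$.

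By Dirichlet's unit theorem, $U\otimes\Q\cong\Q[\Gamma]/\Q$. This module contains every non-trivial irreducible rational representation of $\Gamma$. So there is a non-zero equivariant homomorphism from the character lattice of $G^\circ$ to $U$. Its dual $T\to G^\circ$, together with $\Gamma\to\langle g\rangle$, defines a homomorphism $G_m\to G$. We use the action of Lemma~\ref{lem:tame}, tensored with $A_\theta$.
\end{proof}

\appendix
\section{A character that is not a rank}

The proof of Lemma~\ref{lem:tame} used an integer of trace $1$, which exists only in the absence of wild ramification. In the wild case the conclusion can fail. Thus Theorem~\ref{thm:main} does not extend to all compact Lie groups.

\begin{Proposition}
The positive character $r_{27}\colon R(G_{27})\to\Z$ is not the rank of a free action over $\cZ$.
\end{Proposition}
\begin{proof}
Write $G=G_{27}$, and let $\gamma$ generate $\Gamma\cong\Z/9$. Suppose that $A$ carries such an action. Then $K_0^G(A)=\Z$ and $K_1^G(A)=0$, with $R(G)$ acting through $r_{27}$. Put $L=K_0^T(A)$.

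Let $G$ act on the circle $S^1$ through a faithful character $\chi$ of $\Gamma$. Since $1-\chi$ acts as zero on $K_*^G(A)$, the Gysin sequence gives $K_1^G(A\otimes C(S^1))\cong\Z$. Restriction to an orbit $G/T\subset S^1$ gives an exact sequence
\[
L\xrightarrow{\,1-\gamma\,}L\longrightarrow K_1^G(A\otimes C(S^1)).
\]
So $L/(1-\gamma)L$ is cyclic.

By \eqref{eq:inv} and Galois descent, $L_\p\cong K$ with its Galois action. The image $L'$ of $L$ in $K$ is a $\Gamma$-invariant $\cO_K$-submodule that spans $K$ over $\Q$. The group $L'/(1-\gamma)L'$ is cyclic. It is infinite, because $K/(1-\gamma)K\ne0$. Hence $1-\gamma$ has one-dimensional cokernel on $L'/3L'$.

The prime $3$ is totally ramified in $K$, say $3\cO_K=\mathfrak P^9$. As $L'\ne3L'$, the localization of $L'$ at $3$ is a fractional ideal $\mathfrak P^j$. So $L'/3L'=\mathfrak P^j/\mathfrak P^{j+9}$ has dimension $9$ over $\mathbb F_3$. The nilpotent operator $1-\gamma$ has a single Jordan block on this space, and thus $(1-\gamma)^8\ne0$.

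On the other hand, $\Gamma$ is a $3$-group, so it acts trivially on $\cO_K/\mathfrak P^2$. For a local unit $v$ and a uniformizer $\varpi$ we therefore have $\gamma(v)/v\equiv1\pmod{\mathfrak P^2}$ and $\gamma(\varpi)/\varpi\equiv1\pmod{\mathfrak P}$. It follows that $(1-\gamma)\mathfrak P^i\subseteq\mathfrak P^{i+1}$ for all $i$, and that $(1-\gamma)\mathfrak P^i\subseteq\mathfrak P^{i+2}$ when $3$ divides $i$. Hence $(1-\gamma)^8\mathfrak P^j\subseteq\mathfrak P^{j+9}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BRV} J.~Bichon, A.~De Rijdt, S.~Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, \emph{Comm. Math. Phys.} 262 (2006).

\bibitem{CGSTW} J.~Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis, S.~White, Classifying $^*$-homomorphisms I: unital simple nuclear $\mathrm C^*$-algebras, arXiv:2307.06480.

\bibitem{CH} A.~Connes, N.~Higson, D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante, \emph{C.~R. Acad. Sci. Paris} 311 (1990).

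\bibitem{CEI} K.~Coward, G.~Elliott, C.~Ivanescu, The Cuntz semigroup as an invariant for $\mathrm C^*$-algebras, \emph{J.~Reine Angew. Math.} 623 (2008).

\bibitem{Cu} J.~Cuntz, Simple $\mathrm C^*$-algebras generated by isometries, \emph{Comm. Math. Phys.} 57 (1977).

\bibitem{DY} K.~De Commer, M.~Yamashita, A construction of finite index $\mathrm C^*$-algebra inclusions from free actions of compact quantum groups, \emph{Publ. Res. Inst. Math. Sci.} 49 (2013).

\bibitem{De} I.~Dell'Ambrogio, Tensor triangular geometry and $KK$-theory, \emph{J.~Homotopy Relat. Struct.} 5 (2010).

\bibitem{EGLN} G.~Elliott, G.~Gong, H.~Lin, Z.~Niu, The classification of simple separable $KK$-contractible $\mathrm C^*$-algebras with finite nuclear dimension, \emph{J.~Geom. Phys.} 158 (2020); numbering as in arXiv:1712.09463.

\bibitem{ERS} G.~Elliott, L.~Robert, L.~Santiago, The cone of lower semicontinuous traces on a $\mathrm C^*$-algebra, \emph{Amer. J. Math.} 133 (2011).

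\bibitem{El} D.~Ellwood, A new characterisation of principal actions, \emph{J.~Funct. Anal.} 173 (2000).

\bibitem{EJ} D.~Evans, C.~Jones, Quantum symmetries of noncommutative tori, arXiv:2404.14466.

\bibitem{GHT} E.~Guentner, N.~Higson, J.~Trout, Equivariant $E$-theory for $\mathrm C^*$-algebras, \emph{Mem. Amer. Math. Soc.} 148 (2000).

\bibitem{HN} G.~Hao, C.-K.~Ng, Crossed products of $\mathrm C^*$-correspondences by amenable group actions, \emph{J.~Math. Anal. Appl.} 345 (2008).

\bibitem{IO} M.~Izumi, K.~Ohara, Toward the classification of strongly self-absorbing $\mathrm C^*$-dynamical systems of compact groups, arXiv:2603.12966.

\bibitem{JS} X.~Jiang, H.~Su, On a simple unital projectionless $\mathrm C^*$-algebra, \emph{Amer. J. Math.} 121 (1999).

\bibitem{Ka} G.~Kasparov, Equivariant $KK$-theory and the Novikov conjecture, \emph{Invent. Math.} 91 (1988).

\bibitem{Ki1} K.~Kitamura, Actions of tensor categories on Kirchberg algebras, arXiv:2405.18429.

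\bibitem{Ki2} K.~Kitamura, Classifiable $\mathrm C^*$-algebras have quantum symmetries, arXiv:2609.16999.

\bibitem{Ko} K.~Kodaka, Picard groups of irrational rotation $\mathrm C^*$-algebras, \emph{J.~London Math. Soc.} 56 (1997).

\bibitem{Ku} A.~Kumjian, On certain Cuntz--Pimsner algebras, \emph{Pacific J. Math.} 217 (2004).

\bibitem{LN} M.~Laca, S.~Neshveyev, KMS states of quasi-free dynamics on Pimsner algebras, \emph{J.~Funct. Anal.} 211 (2004).

\bibitem{Me} R.~Meyer, On the classification of group actions on $\mathrm C^*$-algebras up to equivariant $KK$-equivalence, \emph{Ann. K-Theory} 6 (2021).

\bibitem{MN} R.~Meyer, R.~Nest, The Baum--Connes conjecture via localisation of categories, \emph{Topology} 45 (2006).

\bibitem{Ne} S.~Neshveyev, Duality theory for nonergodic actions, \emph{M\"unster J. Math.} 7 (2014).

\bibitem{Pi} M.~Pimsner, A class of $\mathrm C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$, \emph{Fields Inst. Commun.} 12 (1997).

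\bibitem{Ri83} M.~Rieffel, The cancellation theorem for projective modules over irrational rotation $\mathrm C^*$-algebras, \emph{Proc. London Math. Soc.} 47 (1983).

\bibitem{Ri91} M.~Rieffel, Proper actions of groups on $\mathrm C^*$-algebras, in \emph{Mappings of Operator Algebras}, Progr. Math. 84, Birkh\"auser.

\bibitem{Ro} M.~R{\o}rdam, The stable and the real rank of $\cZ$-absorbing $\mathrm C^*$-algebras, \emph{Internat. J. Math.} 15 (2004).

\bibitem{SW} K.~Schwieger, S.~Wagner, Part III, Free actions of compact quantum groups on $\mathrm C^*$-algebras, \emph{SIGMA} 13 (2017), 062.

\bibitem{St} N.~Strickland, Products on $MU$-modules, \emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem{Su} Y.~Suzuki, Amenable actions on finite simple $\mathrm C^*$-algebras arising from flows on Pimsner algebras, arXiv:2305.13056.

\bibitem{Wa} A.~Wassermann, Ergodic actions of compact groups on operator algebras II, \emph{Canad. J. Math.} 40 (1988).

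\end{thebibliography}
\end{document}
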